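\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{question}[definition]{Question}
\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\east}{\textsc{East}}
\newcommand{\north}{\textsc{North}}
\newcommand{\west}{\textsc{West}}
\newcommand{\south}{\textsc{South}}
\newcommand{\vv}{\textsc{v}}
\newcommand{\hh}{\textsc{h}}
\newcommand{\eps}{\varepsilon}
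\DeclareMathOperator{\bal}{bal}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dens}{Dens}

\title{Small aperiodic sets of Wang tiles for every algebraic irrational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kari, Labb\'e and Mostert constructed sets of Wang tiles in which a linear
identity between edge labels forces stripes to have prescribed quadratic
densities, up to Galois conjugacy. We remove the restriction on the degree and
the ambiguity between conjugates. For all algebraic numbers
$\alpha,\beta\in[0,1]$, we construct a set of Wang tiles that tiles the plane
and in which a linear identity forces the stripe densities to be exactly
$\alpha$ and $\beta$. Stripes of irrational density are Sturmian in every
tiling. For degree at most $d$ and height at most $H$, where $H\geq d$, we use
$O(L/\log L)$ tiles with $L=d\log H$. For almost all such numbers this is
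optimal up to a constant factor, among all sets of Wang tiles.

In the original setting of tile sets that determine a quadrilateral, we show
that the least number of tiles is $\Theta(\log 2H)$ for every pair of
irrationals of height $H$ in a quadratic field. Finally, the sets of densities
that can be enforced by such identities are exactly the nonempty compact
semialgebraic subsets of $[0,1]^2$ defined over $\Q$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A finite set of Wang tiles is \emph{aperiodic} if it tiles the plane and no
nonzero translation preserves any of its tilings. Since the first example
\cite{Ber66}, most aperiodic sets have been obtained by forcing a hierarchy.
Kari \cite{Kar96} found that an arithmetic identity between the edge labels can
take the place of the hierarchy, and this makes the proof very short.

Kari, Labb\'e and Mostert \cite{KLM26} developed an additive form of this idea
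for tiles with stripes. In their terminology, a tile set \emph{determines the
quadrilateral} $ABDC$ if its colors can be mapped to vectors in the plane so
that, on each tile, east plus north minus west minus south equals $A$, $B$, $C$
or $D$, according as the tile has no stripe, only a horizontal one, only a
vertical one, or both. Averaging over a large square shows that the densities
$\alpha$ and $\beta$ of vertical and horizontal stripes satisfy
\begin{equation}\label{eq:quadrilateral}
(1-\alpha)(1-\beta)A+(1-\alpha)\beta B+\alpha(1-\beta)C+\alpha\beta D=0 .
\end{equation}
Their main construction \cite[Theorem~2]{KLM26} starts from
$\alpha,\beta\in[0,1]$ in one quadratic field, both irrational or both rational.
It gives a tile set that has a tiling with these densities and determines a
quadrilateral whose opposite sides are not parallel. In the irrational case,
every tiling then has densities $(\alpha,\beta)$ or the conjugate pair.
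Akiyama, Hamada and Ito \cite{AHI25,AHI26} use a related comparison of
frequencies to force Sturmian lattices. Their method also reaches exactly the
quadratic irrationals, up to conjugacy.

Question~1.1 of \cite{KLM26} asks which densities can be obtained from tile sets
that are as simple as possible. In this article, we find all the densities that
can be forced by the averaging argument, and the order of the number of tiles
required. The only change we make to the argument is to allow more than two
types of columns and rows.

Here is an example. Suppose that columns have three types $p=0,1,2$ and rows
have two types $q=0,1$. Suppose that the edges carry vectors of $\Z^3$, and that
east plus north minus west minus south equals $A_{pq}$ on every tile of type
$(p,q)$, where
\begin{equation}\label{eq:cubic}
\begin{aligned}
A_{00}&=(0,0,2), & A_{10}&=(1,0,0), & A_{20}&=(0,1,0),\\
A_{01}&=(-1,0,0), & A_{11}&=(0,-1,0), & A_{21}&=(0,0,-1).
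\end{aligned}
\end{equation}
The frequencies $x_p$ and $y_q$ of the types must satisfy
\[
x_1y_0=x_0y_1,\qquad x_2y_0=x_1y_1,\qquad 2x_0y_0=x_2y_1 .
\]
Since $x$ and $y$ are probability vectors, this gives $x_0y_0\neq0$ and
$(y_1/y_0)^3=2$. The columns of type $0$ therefore have density
$\sqrt[3]{2}-1$, and no tiling is periodic. Finitely many such tiles suffice to
tile the plane, see Example~\ref{ex:cubic}.

\subsection*{A set of Wang tiles for every pair of algebraic numbers}

In general, columns have types in a finite set $P$ and rows have types in a
finite set $Q$. Those with types in given subsets $P_1\subseteq P$ and
$Q_1\subseteq Q$ carry a stripe. A tile set \emph{determines the array}
$\bA=(A_{pq})_{p\in P,q\in Q}$ if it satisfies an identity as in the example
(Definition~\ref{def:array}). Equation~\eqref{eq:quadrilateral} becomes
\begin{equation}\label{eq:array}
\sum_{p\in P}\sum_{q\in Q}x_p\,y_q\,A_{pq}=0,
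\end{equation}
and the stripe densities that it allows form the set
\[
\Dens(\bA)=\Big\{\Big(\sum_{p\in P_1}x_p,\sum_{q\in Q_1}y_q\Big)\colon
x\text{ and }y\text{ are probability vectors satisfying \eqref{eq:array}}\Big\}.
\]
We call a sequence of stripes \emph{balanced of slope $\alpha$} if, for every
$n$, the number of stripes in any $n$ consecutive positions differs from
$n\alpha$ by at most $1$. For irrational $\alpha$, these are the Sturmian
sequences of slope $\alpha$. The \emph{height} of an algebraic number is the
largest absolute value of a coefficient of its minimal polynomial over $\Z$.
Logarithms are in base $2$, and constants in $O(\cdot)$ are absolute, unless a
subscript says otherwise.

\begin{maintheorem}\label{thm:algebraic}
Let $H\geq d\geq2$ be integers and let $L=d\log H$. For all algebraic numbers
$\alpha,\beta\in[0,1]$ of degree at most $d$ and height at most $H$, there is a
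set $\Tcal$ of Wang tiles with stripes such that
\begin{enumerate}[(i)]
\item $\Tcal$ determines an integer array $\bA$ with
      $\Dens(\bA)=\{(\alpha,\beta)\}$,
\item $\Tcal$ tiles the plane,
\item in every tiling by $\Tcal$, the vertical and horizontal stripes are
      balanced of slopes $\alpha$ and $\beta$,
\item $\#\Tcal=O(L/\log L)$.
\end{enumerate}
In particular, $\Tcal$ is aperiodic as soon as $\alpha$ or $\beta$ is irrational.

The order in (iv) is optimal. If $L$ is large enough, then for all but a
proportion $2^{-L/6}$ of the numbers $\alpha\in[0,1]$ of degree at most $d$ and
height at most $H$, any set of Wang tiles with stripes that tiles the plane, and
does so only with vertical stripe density $\alpha$, has more than $L/(5\log L)$
tiles.
\end{maintheorem}

Since $d$ and $H$ are only upper bounds, the theorem covers every pair of
algebraic numbers in $[0,1]$. No relation between $\alpha$ and $\beta$ is assumed.

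Properties (ii) and (iii) alone are known for all computable slopes. They follow
from the simulation of effective subshifts by subshifts of finite type
\cite{AS13,DRS12}; see \cite{FS19} for its use with Sturmian words. Those tile
sets run Turing machines inside an infinite hierarchy. The new content of
Theorem~\ref{thm:algebraic} is that one linear identity suffices, and that it
can be had with the optimal order of tiles. Bounds on the number of tiles in
terms of program size are familiar in other problems, such as realizing
entropies \cite[Theorem~3.1]{ES22} and self-assembling squares
\cite{RW00,ACGH01}. The last part of Theorem~\ref{thm:algebraic} uses the
standard counting argument, as in \cite{RW00}.

\subsection*{The number of tiles needed to determine a quadrilateral}

Our second result stays in the setting of \cite{KLM26}, with two types in each
direction. The bounds on the number of colors in \cite[Section~8]{KLM26} are
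polynomial in the coordinates of the quadrilateral. The metallic mean tile sets
of \cite{Lab25}, whose stripe densities have height $n$, have $(n+3)^2$ tiles.
We show that the right order is logarithmic, and here the lower bound has no
exceptions.

\begin{maintheorem}\label{thm:quadrilateral}
Let $\alpha,\beta\in[0,1]$ lie in one quadratic field and be both irrational or
both rational. Let $H$ be the larger of their heights.
\begin{enumerate}[(i)]
\item There is a set of $O(\log 2H)$ Wang tiles with stripes that determines
      every quadrilateral $ABDC$ with integer vertices satisfying
      \eqref{eq:quadrilateral}. It tiles the plane, and in each of its tilings
      the stripes are balanced of slopes $\alpha$ and $\beta$.
\item If a set of Wang tiles has a tiling with stripe densities $(\alpha,\beta)$
      and determines a quadrilateral whose opposite sides are not parallel, then
      it has at least $\log_5(H/8)$ tiles.
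\end{enumerate}
\end{maintheorem}

So the smallest tile set satisfying the conclusion of \cite[Theorem~2]{KLM26} has
$\Theta(\log 2H)$ tiles. Part (i) also excludes the conjugate densities. This is
the strengthening sought in \cite[Question~9.1]{KLM26}, although we obtain it
with a different tile set from the one in that question.

\subsection*{The range of the averaging argument}

We say that a finite tile set \emph{certifies} a nonempty set
$S\subseteq[0,1]^2$ if it determines an integer array $\bA$ with $\Dens(\bA)=S$,
and every point of $S$ is the pair of stripe densities of one of its tilings.

\begin{maintheorem}\label{thm:semialgebraic}
A nonempty set $S\subseteq[0,1]^2$ is certified by some set of Wang tiles if and
only if it is compact and semialgebraic over $\Q$. The tile set can then be
chosen so that all its tilings have balanced stripes. In particular, a single
pair $(\alpha,\beta)$ can be certified if and only if $\alpha$ and $\beta$ are
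algebraic.
\end{maintheorem}

\subsection*{Structure of the article}

Section~\ref{sec:prelim} fixes notation and explains how an integer flow on the
square grid gives a set of Wang tiles. Section~\ref{sec:densities} contains the
averaging argument and a set of $20$ tiles that makes stripes balanced. In
Section~\ref{sec:flows} we construct the flows used afterwards.
Theorem~\ref{thm:quadrilateral} is proved in Section~\ref{sec:quadrilateral}. In
Section~\ref{sec:systems} we turn a system of $n$ quadratic equations into
$O(n^2)$ tiles, and in Section~\ref{sec:algebraic} we deduce
Theorems~\ref{thm:algebraic} and~\ref{thm:semialgebraic}.
Section~\ref{sec:open} lists open questions.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the sup norm and $\|\cdot\|_1$ for the $\ell^1$ norm.
For a statement $E$, the bracket $[E]$ is $1$ if $E$ holds and $0$ otherwise.

\subsection{Wang tiles with typed stripes}

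A Wang tile is a quadruple
$\tau=(\east(\tau),\north(\tau),\west(\tau),\south(\tau))$ in
$I\times J\times I\times J$, where $I$ and $J$ are finite sets of colors. A
\emph{tiling} by a set $\Tcal$ of tiles is a map $\Z^2\to\Tcal$ under which
adjacent tiles agree on their common edge. It is \emph{periodic} if some nonzero
translation preserves it. We call the points of $\Z^2$ \emph{cells}.

We say that $\Tcal$ has \emph{typed stripes} if it comes with maps $J\to P$ and
$I\to Q$ to finite sets, and subsets $P_1\subseteq P$ and $Q_1\subseteq Q$, such
that on each tile $\tau$ the north and south colors have the same image
$p(\tau)$, and the east and west colors have the same image $q(\tau)$. In a
tiling, each column $i$ then has a type $p_i$ and each row $j$ has a type $q_j$.
The \emph{stripe sequences} are $u_i=[p_i\in P_1]$ and $v_j=[q_j\in Q_1]$. The
\emph{stripe densities} are the limits of their averages over $\{-n,\dots,n\}$,
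when these exist. Such a tile set has stripes in the sense of \cite{KLM26}.

\begin{definition}\label{def:array}
A set $\Tcal$ with typed stripes \emph{determines the array}
$\bA=(A_{pq})_{p\in P,q\in Q}$ of vectors of $\R^k$ if there are maps
$\vv\colon I\to\R^k$ and $\hh\colon J\to\R^k$ such that, for all $\tau\in\Tcal$,
\begin{equation}\label{eq:identity}
\vv(\east(\tau))+\hh(\north(\tau))-\vv(\west(\tau))-\hh(\south(\tau))
=A_{p(\tau)q(\tau)} .
\end{equation}
\end{definition}

Determining the quadrilateral $ABDC$ is the case $k=2$, $P=Q=\{0,1\}$,
$P_1=Q_1=\{1\}$, with $(A_{00},A_{01},A_{10},A_{11})=(A,B,C,D)$. Its opposite
sides are not parallel when $\det(A-C,B-D)$ and $\det(A-B,C-D)$ are both nonzero.

\subsection{Balanced sequences}

A sequence $(u_i)_{i\in\Z}$ of numbers or vectors has \emph{discrepancy at most
$\Delta$ about $x$} if the sum of $u_i-x$ over any finite interval has norm at
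most $\Delta$. In that case $u_i-x=U_{i+1}-U_i$ for a sequence $U$ bounded by
$\Delta$, namely the one with $U_0=0$. A binary sequence is balanced of slope
$\alpha$ when it has discrepancy at most $1$ about $\alpha$. If $\alpha$ is
irrational, each of its factors of length $n$ then contains
$\lfloor n\alpha\rfloor$ or $\lceil n\alpha\rceil$ ones, so it is Sturmian
\cite[Chapter~6]{Fog02}.

Following \cite{Kar96,KLM26}, we write $\bal(x)$ for the sequence
\[
\bal_i(x)=\lfloor(i+1)x\rfloor-\lfloor ix\rfloor .
\]
It takes values in $\{\lfloor x\rfloor,\lceil x\rceil\}$ and has discrepancy at
most $1$ about $x$. Suppose that $x\in[0,1]$ and that we write $\bal(x)$ along a
residue class modulo $m$, with zeros elsewhere. An interval of length $n$ meets
the class in a number of points within $1$ of $n/m$. So the resulting sequence
has discrepancy at most $2$ about $x/m$.

\subsection{Flows}

A \emph{flow} is a pair $\Phi=(f,g)$ of maps $\Z^2\to\R^k$. We place $f(i,j)$ on
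the west edge of the cell $(i,j)$ and $g(i,j)$ on its south edge. The flow is
\emph{integral} if its values lie in $\Z^k$. Let $\partial_1,\partial_2$ be the
forward differences in the two coordinates. The \emph{divergence} of $\Phi$ is
\[
\dv\Phi(i,j)=(\partial_1f+\partial_2g)(i,j)=f(i+1,j)+g(i,j+1)-f(i,j)-g(i,j).
\]
The \emph{star} of $\Phi$ at a cell is the quadruple of its values on the four
edges of the cell. For sequences $u,v$ we write $(u\otimes v)(i,j)=u_iv_j$.

Given sequences of types $(p_i)$, $(q_j)$ and an integral flow $\Phi$ with
finitely many stars, the \emph{associated tiles} are
\[
\tau_{ij}=\big((q_j,f(i+1,j)),\ (p_i,g(i,j+1)),\ (q_j,f(i,j)),\ (p_i,g(i,j))\big),
\qquad (i,j)\in\Z^2 .
\]
The map $(i,j)\mapsto\tau_{ij}$ is a tiling, and $\tau_{ij}$ is specified by
$p_i$, $q_j$ and the star of $\Phi$ at $(i,j)$. If $\dv\Phi(i,j)=A_{p_iq_j}$
everywhere, then the associated tiles determine $\bA$, with $\vv$ and $\hh$ the
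projections to the second component of a color.

\section{Stripe densities and a condition for non-periodicity}\label{sec:densities}

The first lemma is the argument of \cite[Sections~3 and~7]{KLM26}, written for
any number of types.

\begin{lemma}\label{lem:average}
Suppose that $\Tcal$ determines $\bA$. If a tiling by $\Tcal$ has stripe
densities $(\alpha,\beta)$, then $(\alpha,\beta)\in\Dens(\bA)$.
\end{lemma}

\begin{proof}
Let $x^{(n)}$ and $y^{(n)}$ be the frequencies of the types among the columns and
rows $-n,\dots,n$. The proportion of tiles of type $(p,q)$ in
$\{-n,\dots,n\}^2$ is $x^{(n)}_py^{(n)}_q$. When we add \eqref{eq:identity} over
this square, the interior edges cancel. Hence
$\sum x^{(n)}_py^{(n)}_qA_{pq}\to0$. Any limit point of $(x^{(n)},y^{(n)})$
solves \eqref{eq:array} and gives the pair $(\alpha,\beta)$.
\end{proof}

\begin{corollary}\label{cor:nonperiodic}
If $\Tcal$ determines $\bA$ and $\Dens(\bA)\cap\Q^2=\varnothing$, then no tiling
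by $\Tcal$ is periodic.
\end{corollary}

\begin{proof}
A set of Wang tiles with a periodic tiling has a tiling with two independent
periods \cite[Proposition~5.9]{BG13}. The stripe densities of the latter exist
and are rational, contrary to Lemma~\ref{lem:average}.
\end{proof}

We next show that balanced stripes cost only a constant factor. The tiles below
add numbers with carries, in the manner of \cite{Kar96,KLM26}.

\begin{lemma}\label{lem:balanced}
For every set $\Tcal$ with typed stripes there is a set $\Tcal^+$ of at most
$100\,\#\Tcal$ tiles, with the same types, such that
\begin{enumerate}[(i)]
\item $\Tcal^+$ determines every array that $\Tcal$ determines,
\item in every tiling by $\Tcal^+$, both stripe sequences are balanced, and they
      are the stripe sequences of a tiling by $\Tcal$,
\item if $\Tcal$ has a tiling with stripe sequences $\bal(\alpha)$ and
      $\bal(\beta)$, then so has $\Tcal^+$.
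\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Kcal$ consist of the tiles $((u',a_E),(u,a_N),(u',a_W),(u,a_S))$ in which
all six entries are $0$ or $1$ and
\begin{equation}\label{eq:twenty}
(a_E-a_W)-(a_N-a_S)=u'-u .
\end{equation}
There are $10$ such tiles for each value of $u$. In a tiling by $\Kcal$, the bit
$u$ is constant on columns and $u'$ is constant on rows. Let $U$ be the sum of
$u$ over any $n$ consecutive columns, and let $U'_l$ be the sum of $u'$ over the
rows $1,\dots,l$. Adding \eqref{eq:twenty} over the rectangle gives
$|lU-nU'_l|\leq l+n$. Fix a limit point $\gamma$ of $U'_l/l$. Dividing by $l$ and
passing to the limit gives $|U-n\gamma|\leq1$. Thus $u$ is balanced.

Conversely, let $\alpha\in[0,1]$, and put
\[
f(i,j)=\lfloor i(j+1)\alpha\rfloor-\lfloor ij\alpha\rfloor-\lfloor i\alpha\rfloor,
\qquad g(i,j)=f(j,i).
\]
These numbers are $0$ or $1$, and
$\partial_1f-\partial_2g=\bal_j(\alpha)-\bal_i(\alpha)$. Placing $f$ on west
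edges and $g$ on south edges gives a tiling by $\Kcal$ with $u=u'=\bal(\alpha)$.

A tile of $\Tcal^+$ is a superposition of a tile $\tau\in\Tcal$, a tile of
$\Kcal$ with $u=[p(\tau)\in P_1]$, and the reflection in the diagonal of a tile
of $\Kcal$ with $u=[q(\tau)\in Q_1]$. Its types and the maps $\vv,\hh$ are read
from the first layer. The three properties follow.
\end{proof}

\section{Three lemmas on flows}\label{sec:flows}

To show that a tile set tiles the plane, we need an integral flow with a given
divergence. Bounded flows play the role that bounded displacements play in
\cite{Lac92,AHI25}. The first lemma is a planar case of the classical
integrality of flows. It lets us work with real flows and round at the end.

\begin{lemma}\label{lem:round}
If $\dv\Phi$ takes values in $\Z^k$, then there is an integral flow with the same
divergence that differs from $\Phi$ by less than $1$ in every coordinate on every
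edge.
\end{lemma}

\begin{proof}
We may assume $k=1$. Write $\Phi=(f,g)$. Summing along rows gives an
integer-valued $f_0$ with $\partial_1f_0=\dv\Phi$. Then
$\partial_1(f-f_0)=\partial_2(-g)$, so there is $\psi\colon\Z^2\to\R$ with
$\partial_2\psi=f-f_0$ and $\partial_1\psi=-g$. The flow
$(f_0+\partial_2\lfloor\psi\rfloor,\,-\partial_1\lfloor\psi\rfloor)$ has the same
divergence as $\Phi$. On each edge it differs from $\Phi$ by a difference of two
fractional parts.
\end{proof}

\begin{lemma}\label{lem:product}
Let $u,v$ be binary sequences with discrepancy at most $\Delta$ about $x$ and $y$
respectively. Then $u\otimes v-xy$ is the divergence of a real flow bounded by
$\Delta$.
\end{lemma}

\begin{proof}
Write $u_i-x=U_{i+1}-U_i$ and $v_j-y=V_{j+1}-V_j$ with $U,V$ bounded by $\Delta$.
Note that $x\in[0,1]$. The flow $(U_iv_j,\,xV_j)$ has divergence
$(u_i-x)v_j+x(v_j-y)=u_iv_j-xy$.
\end{proof}

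\begin{example}\label{ex:cubic}
Let $\bA$ be the array \eqref{eq:cubic} and let $t=\sqrt[3]{2}$. The probability
vectors $x$ and $y$ proportional to $(1,t,t^2)$ and $(1,t)$ solve
\eqref{eq:array}. Put $q_j=\bal_j(y_1)$. Put $p_i=0$ where $\bal_i(x_0)=1$, and
fill the other positions, in order, with $1$ or $2$ according as the successive
terms of $\bal(x_1/(x_1+x_2))$ are $1$ or $0$. The indicator of each type has
discrepancy at most $2$ about its frequency. By Lemmas~\ref{lem:product}
and~\ref{lem:round}, the function
\[
A_{p_iq_j}=\sum_{p,q}\big([p_i=p][q_j=q]-x_py_q\big)A_{pq}
\]
is the divergence of a bounded integral flow. The associated tiles form a finite
set, which is aperiodic by Corollary~\ref{cor:nonperiodic}.
\end{example}

The third lemma gathers one unit from each cell of an $m\times m$ block at a
single cell, using only $O(\log m)$ stars. The flow runs along an H-tree, a
standard layout from circuit design \cite{MR79}. By \emph{$m$-blocks} we mean the
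translates of $\{0,\dots,m-1\}^2$ by $m\Z^2$.

\begin{lemma}\label{lem:tree}
Let $m\geq4$ be a power of $2$. For $i\in\Z$, let $2^{\nu(i)}=\gcd(i,m)$ and
$\delta(i)=[i\equiv m/2 \bmod m]$. There is a flow $\theta$ with values in $\Z$
such that
\begin{enumerate}[(i)]
\item $\dv\theta=1-m^2\,\delta\otimes\delta$,
\item $\theta$ vanishes on the edges between different $m$-blocks,
\item for each $s$, the flow $\theta$ has $O(1)$ different stars at the cells
      with $\max(\nu(i),\nu(j))=s$.
\end{enumerate}
In particular, $\theta$ has $O(\log m)$ stars.
\end{lemma}

\begin{proof}
Write $m=2^{k+1}$. Let $\delta_r(i)=[\nu(i)=r]$ for $0\leq r\leq k$, and let
$\delta_{-1}$ be the constant sequence $1$. Thus $\delta_k=\delta$. Put
$\psi_{-1}=\delta_0$. For $0\leq r<k$, let $\psi_r$ be the sequence of period
$2^{r+2}$ given for $0\leq i<2^{r+2}$ by
\[
\psi_r(i)=[2^r<i\leq2^{r+1}]-[2^{r+1}<i\leq3\cdot2^r].
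\]
For $-1\leq r<k$ we have $\psi_r(i+1)-\psi_r(i)=\delta_r(i)-2\delta_{r+1}(i)$.
Therefore the flow
\[
\theta_r=4^{r+1}\big(2\psi_r\otimes\delta_{r+1},\ \delta_r\otimes\psi_r\big)
\]
has divergence
$4^{r+1}\delta_r\otimes\delta_r-4^{r+2}\delta_{r+1}\otimes\delta_{r+1}$. Let
$\theta=\theta_{-1}+\dots+\theta_{k-1}$. The divergences telescope, which gives
(i). Every $\psi_r$ vanishes on $m\Z$, which gives (ii).

Let $r\geq0$. If $\nu(i)\geq r+2$, then $\psi_r(i)=\psi_r(i+1)=0$. So if the star
of $\theta_r$ at $(i,j)$ is nonzero, then either $\nu(j)=r+1$ and
$\nu(i)\leq r+1$, or $\nu(i)=r$ and $\nu(j)\leq r+1$. Consequently only
$\theta_{-1}$, $\theta_{s-1}$ and $\theta_s$ can contribute at a cell with
$\max(\nu(i),\nu(j))=s$. Each of them takes at most five values, which gives (iii).
\end{proof}

\section{Determining a quadrilateral with the fewest tiles}\label{sec:quadrilateral}

In this section we prove Theorem~\ref{thm:quadrilateral}. For the upper bound,
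each cell emits a basis vector of $\Z^4$ that records its type, and one cell in
each large block absorbs a vector of $\Z^4$. The absorbed vectors lie in the
kernel of the matrix $(A\,B\,C\,D)$, which gives the quadrilateral. They also
point almost exactly in the direction of the desired frequencies, which excludes
the conjugate solution.

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:quadrilateral}(i)]
Identify $\R^4$ with the $2\times2$ matrices, with basis $e_{pq}$ for
$p,q\in\{0,1\}$. Put $x=(1-\alpha,\alpha)$, $y=(1-\beta,\beta)$ and
$\xi=(x_py_q)_{p,q}$. A prime denotes conjugation in the quadratic field. Let
$a,b\in\{1,\dots,H\}$ be the leading coefficients of the minimal polynomials of
$\alpha$ and $\beta$. Since $a\alpha$ and $b\beta$ are algebraic integers, the
traces
\[
\ell_1=ab\,(\xi+\xi'),\qquad \ell_2=a^2b\,(\alpha\xi+\alpha'\xi')
\]
belong to $\Z^4$. They span the same real space as $\xi$ and $\xi'$, because
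$\alpha\neq\alpha'$ in the irrational case and $\xi=\xi'$ in the rational case.
We have $|\alpha'|,|\beta'|\leq2H$, hence $\|\xi'\|\leq9H^2$ and
$\|\ell_1\|+\|\ell_2\|\leq29H^6$.

Let $m$ be the least power of $2$ with $m\geq32H^6$. Write
$m^2\xi=s_1\ell_1+s_2\ell_2$ with $s_1,s_2\in\R$, and put
\[
c_n=\bal_n(s_1)\,\ell_1+\bal_n(s_2)\,\ell_2\in\Z^4\qquad(n\in\Z).
\]
This sequence takes at most four values and has discrepancy at most $m$ about
$m^2\xi$. In particular,
\begin{equation}\label{eq:close}
\|c_n-m^2\xi\|\leq m .
\end{equation}
The sequence $\kappa_i=m^{-2}c_{\lfloor i/m\rfloor}$ has discrepancy at most $3$
about $\xi$. Indeed, the complete runs $\{mn,\dots,mn+m-1\}$ in an interval
contribute at most $1$ together, and each of the at most two incomplete runs
contributes at most $1$.

\emph{The tiles.} Let $u=\bal(\alpha)$ and $v=\bal(\beta)$. By
Lemma~\ref{lem:product}, applied to each coordinate, $e_{u_iv_j}-\xi$ is the
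divergence of a flow bounded by $1$. Also $\xi-\kappa_i$ is the divergence of a
flow along the rows bounded by $3$. So there is a flow $\Phi_0$ bounded by $4$
with
\[
\dv\Phi_0(i,j)=e_{u_iv_j}-\kappa_i .
\]
Take $\theta$ and $\delta$ from Lemma~\ref{lem:tree}. On each $m$-block the
vector $\kappa_i$ is constant, and we let $\Phi_1$ be $\theta$ times this vector.
This is well defined by Lemma~\ref{lem:tree}(ii). The flow $\Phi_1$ has
$O(\log m)$ stars, and
\begin{equation}\label{eq:absorb}
\dv(\Phi_0+\Phi_1)(i,j)=e_{u_iv_j}-\delta(i)\delta(j)\,c_{\lfloor i/m\rfloor}\in\Z^4 .
\end{equation}
Lemma~\ref{lem:round} gives an integral flow $\Phi$ with this divergence and with
$\|\Phi-\Phi_1\|<5$ on every edge. Each star of $\Phi_1$ is this close to only
$O(1)$ integral stars, so $\Phi$ has $O(\log m)=O(\log2H)$ stars. Let $\Tcal$ be
the set of tiles associated with $u$, $v$ and $\Phi$. By
Lemma~\ref{lem:balanced}, $\Tcal^+$ has $O(\log2H)$ tiles and tiles the plane.

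\emph{The quadrilateral.} Let $A,B,C,D\in\Z^2$ satisfy \eqref{eq:quadrilateral},
and let $\mu\colon\R^4\to\R^2$ be the linear map sending
$e_{00},e_{01},e_{10},e_{11}$ to $A,B,C,D$. Then $\mu(\xi)=0$, and by conjugation
$\mu(\xi')=0$. Hence $\mu(c_n)=0$ for all $n$. Let $\vv$ and $\hh$ apply $\mu$ to
the vector in a color. By \eqref{eq:absorb}, $\Tcal$ determines $ABDC$, and so
does $\Tcal^+$.

\emph{The slopes.} Any tiling by $\Tcal^+$ has balanced stripes, of slopes
$\tilde\alpha$ and $\tilde\beta$ say. Define $\tilde\xi$ from these as $\xi$ was
defined from $\alpha$ and $\beta$. By \eqref{eq:absorb}, on each tile of type
$(p,q)$ the signed sum of the four vectors is $e_{pq}$ or $e_{pq}-c_n$ for some
$n$. Averaging over large squares shows that $\tilde\xi$ lies in the closed
convex cone generated by the $c_n$. In particular
$\tilde\xi=\lambda_1\xi+\lambda_2\xi'$ with $\lambda_1,\lambda_2\in\R$. The
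entries of each of these three matrices sum to $1$, so $\lambda_1+\lambda_2=1$.
In the rational case this gives $\tilde\xi=\xi$. In the irrational case,
\[
0=\det\tilde\xi=\lambda_1\lambda_2\det(x,x')\det(y,y')
 =\lambda_1\lambda_2(\alpha'-\alpha)(\beta'-\beta),
\]
so $\tilde\xi$ is $\xi$ or $\xi'$.

To exclude $\xi'$, let $\sigma(\eta)$ be the sum of the entries of
$\eta\in\R^4$, and let $\varphi(\eta)=\eta_{10}+\eta_{11}-\alpha\sigma(\eta)$.
As $\varphi(\xi)=0$, the bound \eqref{eq:close} gives $|\varphi(c_n)|\leq2m$ and
$\sigma(c_n)\geq m^2-4m\geq m^2/2$. So $|\varphi|\leq4\sigma/m$ on the whole
cone, and
\[
|\tilde\alpha-\alpha|=|\varphi(\tilde\xi)|\leq 4/m<1/H .
\]
On the other hand $a^2(\alpha-\alpha')^2$ is the discriminant of the minimal
polynomial, a positive integer, so $|\alpha'-\alpha|\geq1/H$. Thus
$\tilde\xi=\xi$, which means $(\tilde\alpha,\tilde\beta)=(\alpha,\beta)$.
\end{proof}

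\subsection{The lower bound}

We estimate the solutions of the linear system that is used in
\cite[Section~5]{KLM26} to compute quadrilaterals.

\begin{proof}[Proof of Theorem~\ref{thm:quadrilateral}(ii)]
Let the tile set have $N$ tiles. Regard \eqref{eq:identity} with $k=1$ as a
homogeneous linear system whose unknowns are the values of $\vv$ and $\hh$ and
the four numbers $A_{pq}$. It has $N$ equations. Each has at most five nonzero
coefficients, all equal to $\pm1$. By Hadamard's inequality, every minor has
absolute value at most $5^{N/2}$. By Cramer's rule, the solution space has a
basis of integer vectors with entries bounded by $5^{N/2}$.

A quadrilateral determined by the tile set comes from a pair of solutions, one
for each coordinate, and $\det(A-C,B-D)$ is a bilinear function of this pair. By
hypothesis this function is not identically zero, so it is nonzero on a pair of
basis vectors. Hence the tile set determines a quadrilateral $ABDC$ with integer
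coordinates bounded by $5^{N/2}$ and with $\det(A-C,B-D)\neq0$.

By Lemma~\ref{lem:average}, Equation~\eqref{eq:quadrilateral} holds for this
quadrilateral. So $\alpha$ is a root of
\[
\chi(t)=\det\big((1-t)A+tC,\ (1-t)B+tD\big).
\]
This is an integer polynomial of degree $2$, with leading coefficient
$\det(A-C,B-D)$ and all coefficients bounded by $8\cdot5^N$. If $\alpha$ is
irrational, $\chi$ is an integer multiple of its minimal polynomial. If
$\alpha\in[0,1]$ is rational, its height is its denominator, which divides the
leading coefficient of $\chi$. In both cases the height of $\alpha$ is at most
$8\cdot5^N$. Exchanging $B$ and $C$ in the argument gives the same bound for
$\beta$. Thus $H\leq8\cdot5^N$.
\end{proof}

\section{From quadratic systems to sets of Wang tiles}\label{sec:systems}

\begin{definition}
A \emph{quadratic system} has variables $z_p$, indexed by
$V=\{0,1,\dots,\#V-1\}$, and integer equations that we write together as
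\[
\sum_{p,q\in V}z_pz_qF_{pq}=0,
\]
where the $F_{pq}$ are integer vectors with one coordinate per equation. Its
\emph{size} is the larger of the number of variables and the number of equations.
Its \emph{weight} is $\max\|F_{pq}\|_1$. A \emph{solution} is a real vector that
satisfies the equations and has $z_0=1$ and all $z_p\geq0$.
\end{definition}

Linear and constant terms are written with the help of $z_0$. Bounded weight
means that the coefficients are bounded and each monomial occurs in a bounded
number of equations. A single equation may still contain many monomials.

\begin{proposition}\label{prop:systems}
Consider a quadratic system with at least three variables, size at most $n$ and
weight at most $w$, whose set $Z$ of solutions is a nonempty subset of
$[0,1]^V$. Then $S=\{(z_1,z_2)\colon z\in Z\}$ is certified by a set of
$O_w(n^2)$ Wang tiles, all of whose tilings have balanced stripes.
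\end{proposition}

The method of Example~\ref{ex:cubic} would put a vector with about $n$
coordinates on each edge, and could give exponentially many tiles. We avoid this
by magnifying the tiling until each unit of flow has a row and a column of its
own. A tile then sees only one horizontal and one vertical wire.

\begin{proof}
We may assume that $n$ is a power of $2$. To the bilinear equations
$\sum x_py_qF_{pq}=0$ add the equations $x_ry_0-x_0y_r=0$ for
$r\in V\setminus\{0\}$. Write the result as $\sum x_py_qG_{pq}=0$, where
$G_{pq}\in\Z^k$, $k\leq2n$ and $\|G_{pq}\|_1\leq W:=w+1$. For nonnegative
$x,y\in\R^V$ with $x_0y_0>0$,
\begin{equation}\label{eq:symmetric}
\sum_{p,q\in V}x_py_qG_{pq}=0\quad\Longleftrightarrow\quad x/x_0=y/y_0\in Z .
\end{equation}
Add a blank letter $*$, with $G_{pq}=0$ if $p$ or $q$ is blank. Put
$\Lambda=3Wn^2$, let $M$ be the least power of $2$ with $M\geq2(W+4\Lambda)$, and
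let $m=Mn$.

\medskip\noindent\emph{Step 1: the array.}
Let $P=Q=(V\cup\{*\})\times\{0,1\}$, where a type carries a stripe if its second
component is $1$. Define vectors of $\Z^{k+3}$ by
\begin{equation}\label{eq:bigarray}
A_{(p,u),(q,v)}=\Big(G_{pq},\quad 1-m^2[p=0][q=0],\quad
u[q=0]-[q=1],\quad v[p=0]-[p=2]\Big).
\end{equation}
Take probability vectors that solve \eqref{eq:array} for this array and give the
stripe densities $(\alpha,\beta)$. Let $X_p$ and $Y_q$ be their marginals on
$V\cup\{*\}$. The four components of \eqref{eq:bigarray} give
\[
\sum_{p,q\in V}X_pY_qG_{pq}=0,\qquad X_0Y_0=m^{-2},\qquad
\alpha Y_0=Y_1,\qquad \beta X_0=X_2 .
\]
By \eqref{eq:symmetric}, $(\alpha,\beta)\in S$. Thus $\Dens(\bA)\subseteq S$.

In Steps 2 to 4 we fix $z\in Z$ and construct a tiling with stripe sequences
$\bal(z_1)$ and $\bal(z_2)$, by tiles that determine $\bA$.

\medskip\noindent\emph{Step 2: a coarse flow.}
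Define $\pi\colon\Z\to V\cup\{*\}$ by putting $\pi(nl+n/2+p)=p$ whenever
$l\in\Z$, $p\in V$ and $\bal_l(z_p)=1$, and $\pi=*$ elsewhere. The indicator of
the letter $p\in V$ has discrepancy at most $2$ about $z_p/n$. By
\eqref{eq:symmetric},
\[
G_{\pi(i)\pi(j)}=\sum_{p,q\in V}\big([\pi(i)=p][\pi(j)=q]-z_pz_q/n^2\big)G_{pq}.
\]
By Lemmas~\ref{lem:product} and~\ref{lem:round}, this function is the divergence
of an integral flow $\Psi$ with $\|\Psi\|_1\leq2Wn^2+k\leq\Lambda$ on every edge.

\medskip\noindent\emph{Step 3: separating the wires.}
Replace each cell $(i,j)$ by the $M$-block with lower left cell $(Mi,Mj)$. Inside
a block we use local coordinates in $\{0,\dots,M-1\}^2$. Call the odd numbers in
$\{0,\dots,M-1\}$ \emph{tracks}. Let $T=\{1,3,\dots,2W-1\}$, and choose sets
$E_0,E_1,N_0,N_1$ of $\Lambda$ tracks each, so that all five sets are disjoint.

Write the value of $\Psi$ on the west edge of $(i,j)$ as a sum of at most
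$\Lambda$ signed basis vectors of $\Z^k$. Assign them to distinct tracks in
$E_{i\bmod2}$, and put each on the west side of the block, on the unit edge in
the row of its track. Treat the south edge in the same way, with columns in
$N_{j\bmod2}$. Put $0$ on all other edges for now. By the choice of parities, the
four sides of a block use disjoint sets of tracks. Finally, write
$G_{\pi(i)\pi(j)}$ as a sum of $\|G_{\pi(i)\pi(j)}\|_1$ signed basis vectors, and
assign them to distinct tracks in $T$. We make this last assignment depend only
on the pair of letters, and not on the block or on $z$.

Fix a block. If the track $t$ is used on the west or south side or in $T$, let
$\eps_t$ be its vector. If it is used on the east or north side, let $\eps_t$ be
minus its vector. For every other index $t$, even or odd, let $\eps_t=0$. The
equation $\dv\Psi(i,j)=G_{\pi(i)\pi(j)}$ says that $\sum_t\eps_t=0$. The used
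tracks can therefore be grouped in pairs $(t,t')$ with $\eps_{t'}=-\eps_t$.

To \emph{send} a vector $\eps$ along a path of cells is to add $\eps$ to each
edge that the path crosses eastward or northward, and $-\eps$ to each edge that
it crosses westward or southward. This adds $\eps$ to the divergence at the first
cell and subtracts it at the last. For each used track $t$, send $\eps_t$ to the
diagonal cell $(t,t)$ as follows:
\begin{itemize}
\item for a west or east track, from $(0,t)$ or $(M-1,t)$ along row $t$;
\item for a south or north track, from $(t,0)$ or $(t,M-1)$ along column $t$;
\item for $t\in T$, from $(0,0)$ along row $0$ to $(t,0)$, and then along
      column $t$.
\end{itemize}
The divergence in the block is now $G_{\pi(i)\pi(j)}$ at $(0,0)$, $-\eps_t$ at
$(t,t)$ for each used track $t$, and zero elsewhere. For each pair $(t,t')$, send
$\eps_t$ from $(t,t)$ along row $t$ to $(t',t)$, and then along column $t'$ to
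$(t',t')$. This cancels the divergence at $(t,t)$ and $(t',t')$.

Let $\Phi$ be the flow obtained by doing this in every block. Put
$\hat\pi(Mi)=\pi(i)$, and $\hat\pi=*$ outside $M\Z$. Then
\[
\dv\Phi(i,j)=G_{\hat\pi(i)\hat\pi(j)}\qquad\text{for all }(i,j)\in\Z^2 .
\]
Call a cell \emph{exceptional} if its local coordinates are $(s,0)$ with $s<2W$
and its block uses a track of $T$. Within a block, the row and the column of a
track are used only by the path of that track and the path of its pair. We
therefore have the following property.
\begin{quote}
$(\star)$\quad At a cell with local coordinates $(s,t)$, the values of $\Phi$ on
the south and north edges lie in $\{0,\pm\eps_s,\pm2\eps_s\}$. Unless the cell is
exceptional, its values on the west and east edges lie in
$\{0,\pm\eps_t,\pm2\eps_t\}$.
\end{quote}

\medskip\noindent\emph{Step 4: the last three coordinates.}
Let $u=\bal(z_1)$ and $v=\bal(z_2)$. Give column $i$ the type $(\hat\pi(i),u_i)$
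and row $j$ the type $(\hat\pi(j),v_j)$. A letter $p\in V$ occurs in $\hat\pi$
only at positions congruent to $m/2+Mp$ modulo $m$, where it follows
$\bal(z_p)$. Its indicator thus has discrepancy at most $2$ about $z_p/m$.

Since $z_0=1$, the indicator of the letter $0$ is the sequence $\delta$ of
Lemma~\ref{lem:tree}. So the second component of \eqref{eq:bigarray} is the
divergence of the flow $\theta$ of that lemma. The third component equals
\[
\big(u_i[\hat\pi(j)=0]-z_1/m\big)-\big(1\cdot[\hat\pi(j)=1]-z_1/m\big).
\]
By Lemmas~\ref{lem:product} and~\ref{lem:round}, it is the divergence of an
integral flow $\rho_1$ bounded by $5$. In the same way the fourth component is
the divergence of an integral flow $\rho_2$ bounded by $5$. Let $\Tcal_z$ be the
set of tiles associated with these types and the flow
$(\Phi,\theta,\rho_1,\rho_2)$. It determines $\bA$.

\medskip\noindent\emph{Step 5: counting the tiles.}
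Let $\Tcal$ be the union of the sets $\Tcal_z$ over $z\in Z$. Consider a cell
$(i,j)$ with local coordinates $(s,t)$ in one of our tilings. Its two
\emph{symbols} are $(\hat\pi(i),\nu(i),\eps_s)$ and $(\hat\pi(j),\nu(j),\eps_t)$,
with $\nu$ as in Lemma~\ref{lem:tree}.

If $i$ is odd, the first symbol is $(*,0,\eps_s)$, which has at most $2k+1$
values. If $i$ is even and $\hat\pi(i)=*$, it is $(*,\nu(i),0)$, which has at
most $\log m$ values. If $\hat\pi(i)\in V$, then $\eps_s=0$ and the letter
$\hat\pi(i)$ determines $i$ modulo $m$, so there are at most $n$ values. Each
symbol therefore comes from a list of $O_w(n)$ possibilities, which does not
depend on $z$.

Suppose that the cell is not exceptional and that its two symbols are given. Then
its types are known up to the bits $u_i$ and $v_j$. There are $O(1)$ choices for
the star of $\Phi$ by $(\star)$, for the star of $\theta$ by
Lemma~\ref{lem:tree}(iii), and for the stars of $\rho_1$ and $\rho_2$. These
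cells thus contribute $O_w(n^2)$ tiles.

For an exceptional cell, there are at most $2Wn^2$ choices of $s$ and of the two
letters $p,q\in V$ of its block. These data determine both symbols and the values
of $\Phi$ on the west and east edges. Again $O(1)$ choices remain. Hence
$\#\Tcal=O_w(n^2)$.

The set $\Tcal$ determines $\bA$, because all the sets $\Tcal_z$ do so with the
same projections $\vv$ and $\hh$. By Lemma~\ref{lem:balanced}, $\Tcal^+$
determines $\bA$, has $O_w(n^2)$ tiles, has only tilings with balanced stripes,
and realizes every point of $S$. Lemma~\ref{lem:average} now gives
$S\subseteq\Dens(\bA)$. Together with Step 1, this shows that $\Tcal^+$ certifies
$S$.
\end{proof}

\section{Aperiodic sets of Wang tiles for algebraic numbers}\label{sec:algebraic}

\subsection{Polynomial inequalities as small quadratic systems}

A system with $n$ variables has about $n^2$ monomials. We store one digit of a
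polynomial in each monomial, through the choice of the equation that contains
it. The proof combines two classical devices: the baby steps and giant steps of
Paterson and Stockmeyer \cite{PS73}, and Yao's grouping of terms by the value of
their digit \cite{Yao76}.

\begin{lemma}\label{lem:inequality}
Let $b\geq2$ and $d,e\geq1$ be integers. Let $g(t)=\sum_{i=0}^dg_it^i\in\Z[t]$
with all $|g_i|<b^e$. There is a quadratic system of size $O(b+\sqrt{de})$ and
weight $O(1)$, with a variable $t$, that has the following property. A value
$t\in[0,1]$ extends to a solution if and only if $g(t)\geq0$, and in that case
the solution is unique and has all its coordinates in $[0,1]$.
\end{lemma}

\begin{proof}
Take variables $\gamma_0,\dots,\gamma_b$ with the equations $\gamma_0=0$,
$\gamma_b=1$ and $\gamma_{c-1}+\gamma_{c+1}=2\gamma_c$ for $0<c<b$. They force
$\gamma_c=c/b$. Put $s=\gamma_1=1/b$, $d_1=\lceil\sqrt{d+1}\,\rceil$,
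$e_1=\lceil\sqrt e\,\rceil$ and $\lambda=s^{2d_1}$. Since $4^{d_1}\geq2d_1^2$, we
have $2(d+1)\lambda\leq1$.

Take one variable for each of the powers $t^2,\dots,t^{d_1}$ and
$s^2,\dots,s^{\max(2d_1,e_1)}$, and one for each of
\[
X_{il}=\lambda\,t^is^l,\qquad Y_{il}=t^{d_1i}s^{e_1l}
\qquad(0\leq i<d_1,\ 0\leq l<e_1).
\]
Starting from $X_{00}=\lambda$ and $Y_{00}=1$, each of these variables is an
earlier one multiplied by $t$, $s$, $t^{d_1}$ or $s^{e_1}$. We define it by one
equation of the form $z''z_0=zz'$.

Expanding $|g_i|$ in base $b$ gives $g_i=b^{e-1}\sum_{l=0}^{e-1}c_{il}s^l$ with
integers $|c_{il}|<b$. For $0\leq i\leq d$ and $0\leq l<e$, write $i=i'+d_1i''$
and $l=l'+e_1l''$ with $0\leq i',i''<d_1$ and $0\leq l',l''<e_1$. Then
$X_{i'l'}Y_{i''l''}=\lambda t^is^l$, and different pairs $(i,l)$ use different
pairs of variables. Take variables $\Sigma_c$ for $0<|c|<b$, and one last
variable $R$, with the equations
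\[
\Sigma_c=\sum_{(i,l)\colon c_{il}=c}X_{i'l'}Y_{i''l''},
\qquad
R=\sum_{c=1}^{b-1}\gamma_c\,(\Sigma_c-\Sigma_{-c}).
\]
There are $O(b+d_1e_1)=O(b+\sqrt{de})$ variables and equations. Every monomial
occurs in $O(1)$ equations with coefficients $O(1)$, so the weight is $O(1)$.

For $t\in[0,1]$ the equations determine all the variables. All but $R$ are
nonnegative, and all are at most $1$, because
$\sum_c\Sigma_c\leq\lambda(d+1)\sum_{l\geq0}s^l\leq1$. Finally
$R=\lambda b^{-e}g(t)$, so the requirement $R\geq0$ holds exactly when
$g(t)\geq0$.
\end{proof}

\subsection{Pairs of algebraic numbers}

To single out one root of a polynomial we use Mahler's bound \cite{Mah64}. If
$f\in\Z[t]$ has degree $r\geq2$ and no repeated root, and $\|f\|_1$ is the sum of
the absolute values of its coefficients, then any two of its roots are more than
$r^{-(r+2)/2}\|f\|_1^{-(r-1)}$ apart.

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
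\emph{The construction.} Note that $2\leq L\leq H^2$. Let $f$ be the minimal
polynomial of $\alpha$. Since $d\leq H$ and $\|f\|_1\leq(d+1)H\leq H^3$, distinct
roots of $f$ are more than $1/K$ apart, where $K=H^{4d}=2^{4L}$. With
$a=\lfloor K\alpha\rfloor$, the number $\alpha$ is therefore the only solution of
\begin{equation}\label{eq:isolate}
f(t)\geq0,\qquad -f(t)\geq0,\qquad Kt-a\geq0,\qquad a+1-Kt\geq0 .
\end{equation}

Apply Lemma~\ref{lem:inequality} to these four polynomials with
$b=\lceil L^{1/3}\rceil$. For $\pm f$ we use the degree bound $d$ and can take
\[
e\leq1+\frac{3\log H}{\log L}\leq\frac{5\log H}{\log L}.
\]
For the two linear polynomials we use the degree bound $1$ and can take
$e=O(L/\log L)$. In each case the product of the degree bound and $e$ is
$O(L/\log L)$, so the system has size $O(\sqrt{L/\log L})$.

Let these four systems share the variables $z_0$ and $t=z_1$, and no others. Add
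a variable $z_1^c$ and the equation $z_1+z_1^c=1$, which forces $z_1\in[0,1]$. Do
the same for $\beta$ with the variable $z_2$. The combined system has size
$O(\sqrt{L/\log L})$ and weight $O(1)$. It has exactly one solution, whose
coordinates lie in $[0,1]$ and which has $(z_1,z_2)=(\alpha,\beta)$.

Proposition~\ref{prop:systems} gives a tile set with properties (i), (ii) and
(iv), all of whose tilings have balanced stripes. The slopes are $\alpha$ and
$\beta$ by Lemma~\ref{lem:average}, which is (iii). If $\alpha$ or $\beta$ is
irrational, the tile set is aperiodic by Corollary~\ref{cor:nonperiodic}.

\emph{Optimality.} Let $L$ be large, so that $H\geq\sqrt L$ is large too.
Consider the polynomials $a_dt^d+\dots+a_1t-2$ in which $a_d\in[3,H]$ is odd and
$a_1,\dots,a_{d-1}\in[0,H]$ are even. They are primitive, and they are
irreducible by Eisenstein's criterion. Each is negative at $0$ and positive at
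$1$. So the number of $\alpha\in[0,1]$ of degree at most $d$ and height at most
$H$ is at least
\[
(H/4)^d=2^{L-2d}\geq2^{L-4L/\log L}.
\]
Let $N=\lfloor L/(5\log L)\rfloor$. After renaming its colors, a set of at most
$N$ tiles with stripes is described by a list of $N$ quadruples of elements of
$\{0,1\}\times\{1,\dots,2N\}$, where the first component marks the stripes. There
are $(4N)^{4N}\leq2^{4L/5}$ such lists. A tile set that tiles the plane forces at
most one vertical density. The proportion of the numbers $\alpha$ that are forced
by at most $N$ tiles is thus at most $2^{-L/5+4L/\log L}$, which is below
$2^{-L/6}$ for large $L$.
\end{proof}

For quadratic irrationals of height $H\to\infty$, Theorem~\ref{thm:algebraic}
uses $O(\log H/\log\log H)$ tiles. By Theorem~\ref{thm:quadrilateral}(ii), this
cannot be achieved with a quadrilateral whose opposite sides are not parallel.
So additional types reduce the number of tiles even in degree $2$.

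\subsection{Semialgebraic sets}

A subset of $\R^k$ is \emph{semialgebraic over $\Q$} if it is a finite Boolean
combination of sets $\{g\geq0\}$, where the $g$ are polynomials with rational
coefficients. By the Tarski--Seidenberg theorem, this class is closed under
projections. We also use the finiteness theorem \cite[Theorem~2.7.2]{BCR98}: over
any real closed field, a closed semialgebraic set is a finite union of sets
$\{g_1\geq0,\dots,g_r\geq0\}$, where the $g_l$ have coefficients in that field.

\begin{proof}[Proof of Theorem~\ref{thm:semialgebraic}]
For an integer array $\bA$, the pairs of probability vectors that solve
\eqref{eq:array} form a compact set that is semialgebraic over $\Q$. The set
$\Dens(\bA)$ is its image under a rational linear map, so it has the same two
properties.

Conversely, let $S\subseteq[0,1]^2$ be nonempty, compact and semialgebraic over
$\Q$. Apply the finiteness theorem over the real algebraic numbers, and transfer
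the resulting description to $\R$ by the Tarski--Seidenberg principle. The
finitely many coefficients in this description lie in $\Q[\omega]$ for one
algebraic number $\omega\in[0,1]$. Replace $\omega$ by a variable $z_3$, and force
$z_3=\omega$ by four inequalities as in \eqref{eq:isolate}. Then $S$ is the
projection to the first two coordinates of a finite union
\[
\bigcup_j\,\{z\in[0,1]^3\colon g_{jl}(z)\geq0\text{ for all }l\},
\qquad g_{jl}\in\Q[z_1,z_2,z_3].
\]
Scale the $g_{jl}$ by positive rationals so that $|g_{jl}|\leq1$ on the cube, and
take new variables $s_{jl}$. Then $S$ is the projection of the set of zeros, with
all coordinates in $[0,1]$, of the polynomial
\[
\prod_j\sum_l\big(g_{jl}(z)-s_{jl}\big)^2 .
\]
Clear denominators. Take a variable for each monomial of degree at least $2$ that
divides a monomial of this polynomial, and define it as a product of two earlier
variables. The vanishing of the polynomial becomes a linear equation. For every
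variable $z_p$ so far, add a variable $z_p^c$ and the equation $z_p+z_p^c=1$. The
result is a quadratic system whose solutions have all coordinates in $[0,1]$ and
project onto $S$. Proposition~\ref{prop:systems} gives the required tile set.

Finally, a set consisting of one point is semialgebraic over $\Q$ if and only if
the coordinates of the point are algebraic.
\end{proof}

\section{Open questions}\label{sec:open}

Our tile sets control the stripes, but we have not shown that they control the
flows. In particular, we do not settle Questions~9.2 and~9.3 of \cite{KLM26} on
minimality and self-similarity. One can ask whether such rigidity costs more
tiles.

\begin{question}
For irrational $\alpha$ and $\beta$, can the tile set in
Theorem~\ref{thm:quadrilateral}(i) be chosen so that its Wang shift is minimal,
still with $O(\log2H)$ tiles?
\end{question}

For numbers of bounded height and degree at most $d$,
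Theorem~\ref{thm:algebraic} applied with $H=d$ gives $O(d)$ tiles. The counting
argument only gives a lower bound of order $d/\log d$ for this smaller family.
One obstacle to closing the gap is that Mahler's bound requires about $d\log d$
bits to isolate a root.

\begin{question}
Can every pair of numbers in $[0,1]$ of bounded height and degree at most $d$ be
certified by $O(d/\log d)$ tiles?
\end{question}

The constants in our upper bounds are large, and we made no attempt to reduce
them. The array \eqref{eq:cubic} may be a good starting point for a computer
search.

\begin{question}
What is the least number of Wang tiles that certifies a pair of cubic irrationals?
\end{question}

\end{document}
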